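\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\vx}{\vec{\boldsymbol{x}}}
\newcommand{\vy}{\vec{\boldsymbol{y}}}
\newcommand{\vz}{\vec{\boldsymbol{z}}}
\newcommand{\bxp}{\boldsymbol{x}^\perp}
\newcommand{\byp}{\boldsymbol{y}^\perp}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\csP}{\mathscr{P}}

\begin{document}

\title{The factorization method in a waveguide via an energy identity}
\author{Claude}
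\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Borcea and Meng that
characterizes sound soft obstacles in a terminating acoustic waveguide
by the range of $\cF_\#^{1/2}$, an operator computed from single
frequency array data. The proof starts from an identity between the
quadratic form of the data and the energy of a scattered wave. This
identity and Rellich's compactness theorem show that the quadratic form
of $\cF_\#$ is comparable to the squared $H^1$ norm of the incident
wave in the obstacles, and the theorem follows by duality. The argument
uses no boundary integral operators, no factorization of $\cF_\#$ and
no abstract range identity.
\end{abstract}

\section{Introduction}
Qualitative methods in inverse scattering decide, one search point at a
time, whether the point belongs to the scatterer. Two of the best known
are linear sampling \cite{CK} and the factorization method
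\cite{K98,KG}. The latter gives a necessary and sufficient test. When
the data operator $\cF$ is not normal, the test is stated in terms of a
positive operator $\cF_\#$, formed from the real and imaginary parts of
$\cF$ \cite{K02,KG}.

Such methods were adapted to waveguides in \cite{BL08,AGL,BL12}, among
other works. A difficulty with point sources is that the measured
operator does not factorize symmetrically. In free space, this can be
remedied by converting outgoing waves to incoming ones \cite{HYZZ}.
Borcea and Meng \cite{BM} use a conversion of this kind in a waveguide
with an end wall. Their main result, \cite[Theorem 3.4]{BM}, is that
the $\cF_\#$ test determines sound soft obstacles from physical data
gathered by one array.

Their proof has two layers. First, boundary integral equations give a
factorization $\cF=\cT^\star\Lambda\cT$, the properties of its factors,
and a description of the obstacles by the range of $\cT^\star$. Second,
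the range identity \cite[Theorem 2.1]{L} is invoked to pass from
$\cT^\star$ to $\cF_\#^{1/2}$. Much of the work is inside that
identity. In its proof, the spectral projections of $\Re(\cF)$ are
carried through the outer factor in order to factorize $\cF_\#$, and
the new middle factor is shown to be coercive; see \cite[Theorem
2.15]{KG} and \cite[Chapter 2]{CCH}. Recent applications of the method
still rely on such identities \cite{PL,ZGWS}, and we know of no other
proof of the theorem in \cite{BM}.

The second layer also needs care. Furuya \cite[Remark 3.2]{F} showed
that \cite[Theorem 2.1]{L} is false in its stated generality. His
corrected version asks for a strictly definite imaginary part, whereas
in a waveguide $\Im(\cF)$ has finite rank. The faulty step is a
reduction to the case where $\cT$ has dense range, so this density must
be checked as well to complete the route of \cite{BM}.

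In this paper we replace both layers by a direct argument. Let $u_g$ be
the incident wave due to a source density $g$, let $v_g$ be the
incoming wave that cancels it in the obstacles $\Omega$, and let $a$ be
the variational form of the empty waveguide. A one line calculation
gives $(g,\cF g)_A=-a(v_g,v_g)$, and from it we deduce that
\[
c\,\|u_g\|_{H^1(\Omega)}^2\le (g,\cF_\# g)_A\le C\,\|u_g\|_{H^1(\Omega)}^2 .
\]
The absolute value in the definition of $\cF_\#$ is handled by a scalar
inequality on the spectrum of $\Re(\cF)$, so there is no middle factor
to construct.

Several ingredients have precedents. Green's identity is used in
\cite[Appendix B]{BM} to express $\Lambda$ as an energy, and the
singularity argument that ends our Appendix \ref{ap:C} is the classical
one, also used there. Comparing quadratic forms is the usual way to
justify the method for coercive, real elliptic problems \cite{B,G}. The
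fact that $\Re(\cF)$ has finitely many eigenvalues of one sign underlies
the monotonicity method \cite{AG,AGZ}. Our lower bound uses a
compactness argument in the spirit of \cite[Lemma 1.17]{KG}, and an
inequality for nonnegative operators that also appears in the proofs of
the range identity \cite{KG,F}. The final duality step is the rank one
case of Douglas' lemma \cite{D}. What we add is the direct passage from
the energy to $\cF_\#$. None of the results just mentioned is assumed.
We use only textbook Hilbert space theory, the trace, extension and
Rellich theorems on Lipschitz sets \cite{M}, and the interior
regularity and analyticity of solutions of the Helmholtz equation.

Section \ref{sect:formulation} describes the setting. Section
\ref{sect:factorization} derives the theorem from three statements,
proved in Appendices \ref{ap:A}--\ref{ap:C}. Section
\ref{sect:migration} records two consequences for migration imaging,
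and section \ref{sect:summary} is a summary.

\section{The inverse problem}
\label{sect:formulation}
Let $W=(-\infty,0)\times\cX\subset\mathbb{R}^d$, with $d=2$ or $3$, be
a waveguide with sound hard walls. Its cross-section $\cX$ is a bounded
interval or a bounded convex planar domain, and its points are denoted
by $\vx=(x,\bxp)$. The array and the search region are
\[
A=\{x_A\}\times\cX,\qquad D=(x_A,0)\times\cX,\qquad x_A<0.
\]
The sound soft obstacles fill a nonempty open set $\Omega$ with
Lipschitz boundary, such that $\overline\Omega\subset D$ and
$W\setminus\overline\Omega$ is connected. The set $\Omega$ may have
several components.

This is the setting of \cite{BM}, with the geometric conventions made
explicit. There, the boundary is called piecewise smooth and is treated
with the Lipschitz theory of \cite{M}, and the proofs distinguish
$\Omega$ from its closure. The connectedness of the exterior is used for
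unique continuation in \cite[Appendix C]{BM}. It cannot be dropped,
because a hollow ball and a solid one give the same data.

We write $(f,g)_A=\int_A\overline f g\,dS$, with norm $\|\cdot\|_A$. The
norm of $H^1(D)$ is denoted by $\|\cdot\|_1$. The letters $c,C$ stand
for positive constants that do not depend on the functions being
estimated.

\subsection{The incident wave}
Let $\{\psi_j\}_{j\ge0}$ be a real orthonormal basis of Neumann
eigenfunctions of $-\Delta$ in $\cX$, with eigenvalues
$0=\lambda_0<\lambda_1\le\cdots$. As in \cite{BM}, the wavenumber $k>0$
satisfies $\lambda_J<k^2<\lambda_{J+1}$ for some $J$. Define
\[
\beta_j=\begin{cases}\sqrt{k^2-\lambda_j},& j\le J,\\
i\sqrt{\lambda_j-k^2},& j>J,\end{cases}
\qquad
b_j=i\overline{\beta_j}=\begin{cases} i\beta_j,& j\le J,\\
|\beta_j|,& j>J.\end{cases}
\]
For a function $v$ with a trace on $A$, we set $v_j=(\psi_j,v)_A$.

\begin{definition}
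A field $v$ is incoming if
\begin{equation}
v(\vx)=\sum_{j\ge0}v_j\,e^{b_j(x-x_A)}\psi_j(\bxp),\qquad x\le x_A.
\label{eq:in}
\end{equation}
It is outgoing if $\overline v$ is incoming.
\end{definition}

Solutions of the Helmholtz equation $(\Delta+k^2)v=0$ are analytic, so
\eqref{eq:in} gives the following unique continuation property.
\begin{itemize}
\item[(U)] Let $v$ be incoming and solve the Helmholtz equation in a
connected open subset of $W$ that contains $(-\infty,x_A]\times\cX$. If
$v|_A=0$, then $v$ vanishes in that subset.
\end{itemize}

The outgoing Green's function of the empty waveguide is
\[
G(\vx,\vy)=\sum_{j\ge0}\frac{i}{\beta_j}\,\psi_j(\bxp)\psi_j(\byp)\,
e^{-i\beta_j\min(x,y)}\cos\big(\beta_j\max(x,y)\big).
\]
A source density $g\in L^2(A)$ generates in $D$ the incident wave
\begin{equation}
u_g(\vx)=\big(\overline{G(\cdot,\vx)},g\big)_A
=\sum_{j\ge0}\frac{i g_j}{\beta_j}\,e^{-i\beta_jx_A}\cos(\beta_jx)\,\psi_j(\bxp).
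\label{eq:ug}
\end{equation}
The terms of this series are orthogonal in $H^1(D)$, with norms at most
$C|\beta_j|^{-1/2}|g_j|$. In particular, $\|u_g\|_1\le C\|g\|_A$.

\subsection{The scattered wave}
An \emph{exterior wave} is a weak solution of the Helmholtz equation in
$W\setminus\overline\Omega$, of class $H^1$ on bounded subsets, with
zero normal derivative on $\partial W$. The two assumptions of
\cite{BM} are in force throughout.

\begin{assumption}
\label{as.1}
An incoming or outgoing exterior wave that vanishes on $\partial\Omega$
is zero.
\end{assumption}

\begin{assumption}
\label{as.2}
The number $k^2$ is not a Dirichlet eigenvalue of $-\Delta$ in $\Omega$.
\end{assumption}

For a source at $\vy\in A$, the scattered wave $u^{\rm sc}(\cdot,\vy)$
is the outgoing exterior wave equal to $-G(\cdot,\vy)$ on
$\partial\Omega$. Its existence follows from Lemma \ref{lem.1}(ii) by
conjugation. The task is to recover $\Omega$ from the values of
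$u^{\rm sc}$ on $A\times A$.

\section{Imaging with the factorization method}
\label{sect:factorization}
We define the operators and obtain the energy identity in section
\ref{sect:operators}. The characterization of $\Omega$ is in section
\ref{sect:method}.

\subsection{The operators}
\label{sect:operators}
For $\phi,v\in H^1(D)$, let
\[
a(\phi,v)=\int_D\big(\nabla\overline\phi\cdot\nabla v-k^2\,\overline\phi\,v\big)\,d\vx
+\sum_{j\ge0}b_j\,\overline{\phi_j}\,v_j .
\]
This form does not depend on $\Omega$. To see that it is bounded, apply
the one dimensional trace inequality
$\mu|f(x_A)|^2\le C\int_{x_A}^0(|f'|^2+\mu^2|f|^2)\,dx$, valid for
$\mu\ge1$, to the $j$-th mode with $\mu^2=1+\lambda_j$, and sum over
$j$. By inspection,
\begin{equation}
\Re\, a(v,v)\ge\|v\|_1^2-(k^2+1)\|v\|_{L^2(D)}^2,\qquad
\Im\, a(v,v)=\sum_{j\le J}\beta_j|v_j|^2\ge0 .
\label{eq:signs}
\end{equation}

Let $V_0=\{\phi\in H^1(D):\phi=0\text{ in }\Omega\}$, and extend
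$v\in H^1(D)$ to $x<x_A$ by \eqref{eq:in}. The range derivative of the
extension at $A$ is $\sum_j b_jv_j\psi_j$. Green's formula therefore
gives the usual weak formulation:
\begin{equation}
v|_{W\setminus\overline\Omega}\text{ is an incoming exterior wave}
\iff a(\phi,v)=0\quad\forall\,\phi\in V_0 .
\label{eq:weak}
\end{equation}
The $j$-th term of \eqref{eq:ug} satisfies
$(-\partial_x+\overline{b_j})u=g_j\psi_j$ on $A$, so Green's formula
also gives
\begin{equation}
a(u_g,\phi)=(g,\phi)_A\qquad\forall\,\phi\in H^1(D).
\label{eq:source}
\end{equation}
The next lemma, proved in Appendix \ref{ap:A}, is the solvability of
the forward problem without and with the obstacles.

\begin{lemma}
\label{lem.1}
(i) Every bounded antilinear functional on $H^1(D)$ equals $a(\cdot,p)$
for some $p\in H^1(D)$.

(ii) Every $u\in H^1(\Omega)$ has a unique extension $v\in H^1(D)$ that
satisfies \eqref{eq:weak}, and $\|v\|_1\le C\|u\|_{H^1(\Omega)}$.
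\end{lemma}

Let $v_g$ be this extension of $-u_g|_\Omega$. It is linear in $g$, and
\begin{equation}
u_g+v_g\in V_0,\qquad
\|u_g\|_{H^1(\Omega)}\le\|v_g\|_1\le C\|u_g\|_{H^1(\Omega)} .
\label{eq:vg}
\end{equation}

The measurements define the operator
$\cN g=\int_Au^{\rm sc}(\cdot,\vy)g(\vy)\,dS_{\vy}$ on $L^2(A)$. The
imaging in \cite{BM} uses $\cF=\cS^{-1}\cN$. Here $\cS^{-1}$ takes the
trace on $A$ of an outgoing exterior wave to that of the incoming
exterior wave with the same values on $\partial\Omega$. By
superposition, $\cN g$ is the trace of the outgoing exterior wave equal
to $-u_g$ on $\partial\Omega$. Hence the definition of $\cF$ amounts to
\begin{equation}
\cF g=v_g|_A .
\label{eq:F}
\end{equation}
This operator is compact, because the trace map $H^1(D)\to L^2(A)$ is
compact.\footnote{It is also determined by the data, as noted in
\cite[Lemma 3.1]{BM}. Let $g^\flat$ have coefficients
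$-e^{2i\beta_jx_A}\overline{g_j}$ for $j\le J$ and $\overline{g_j}$ for
$j>J$. Then $u_{g^\flat}=\overline{u_g}$ by \eqref{eq:ug}, and so
$\cF g=\overline{\cN g^\flat}$.}

We now take $\phi=v_g$ in \eqref{eq:source}, written for a density $f$,
and $\phi=u_f+v_f$ in \eqref{eq:weak}, written for $v_g$. The result is
the \emph{energy identity}
\begin{equation}
(f,\cF g)_A=a(u_f,v_g)=-a(v_f,v_g),\qquad f,g\in L^2(A).
\label{eq:energy}
\end{equation}

\subsection{The factorization method}
\label{sect:method}
Define the self-adjoint operators
\[
\Re(\cF)=\frac{\cF+\cF^\star}{2},\qquad
\Im(\cF)=\frac{\cF-\cF^\star}{2i},\qquad
\cF_\#=|\Re(\cF)|-\Im(\cF).
\]
By \eqref{eq:signs} and \eqref{eq:energy} we have $-\Im(\cF)\ge0$, and
thus $\cF_\#\ge0$. The following estimate, proved in Appendix
\ref{ap:B}, says that $\cF_\#$ measures how strongly the obstacles are
illuminated.

\begin{theorem}
\label{thm.1}
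For all $g\in L^2(A)$,
\[
c\,\|u_g\|_{H^1(\Omega)}^2\le(g,\cF_\#g)_A\le C\,\|u_g\|_{H^1(\Omega)}^2 .
\]
\end{theorem}

The shape of the obstacles enters through the next lemma, proved in
Appendix \ref{ap:C}.

\begin{lemma}
\label{lem.2}
A point $\vz\in D$ lies in $\Omega$ if and only if there is a constant
$C_{\vz}$ such that
\begin{equation}
|u_g(\vz)|\le C_{\vz}\,\|u_g\|_{H^1(\Omega)}\qquad\forall\,g\in L^2(A).
\label{eq:point}
\end{equation}
\end{lemma}

Together they give the main result, which is \cite[Theorem 3.4]{BM}.

\begin{theorem}
\label{thm.main}
For $\vz\in D$, the following statements are equivalent:
\begin{enumerate}
\item[(a)] $\vz\in\Omega$;
\item[(b)] $\inf\big\{(\cF_\#g,g)_A:\ g\in L^2(A),\
\big(\overline{G(\cdot,\vz)},g\big)_A=1\big\}>0$;
\item[(c)] $\overline{G(\cdot,\vz)}|_A\in\operatorname{range}\big(\cF_\#^{1/2}\big)$.
\end{enumerate}
\end{theorem}

\begin{proof}
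Let $Q=\cF_\#^{1/2}$ and $h=\overline{G(\cdot,\vz)}|_A$, so that
$(h,g)_A=u_g(\vz)$. By Theorem \ref{thm.1} and Lemma \ref{lem.2}, (a)
holds if and only if, for some constant $C$,
\begin{equation}
|(h,g)_A|\le C\|Qg\|_A\qquad\forall\,g\in L^2(A).
\label{eq:dual}
\end{equation}
By homogeneity, \eqref{eq:dual} is equivalent to (b). If $h=Qf$, then
\eqref{eq:dual} follows from the Cauchy--Schwarz inequality.
Conversely, \eqref{eq:dual} makes $Qg\mapsto(h,g)_A$ a well defined,
bounded functional on the range of $Q$. The Riesz theorem gives $f$
with $(h,g)_A=(f,Qg)_A$ for all $g$, that is, $h=Qf$.
\end{proof}

The compact operator $\cF_\#$ is injective. Indeed, if $\cF_\#g=0$, then
$u_g$ vanishes in $\Omega$ by Theorem \ref{thm.1}, hence in $D$ by
analyticity, and $g=0$ by \eqref{eq:source}. If $(\mu_n,\varphi_n)$ is
its orthonormal eigensystem, (c) is therefore the Picard criterion
$\sum_n|(\overline{G(\cdot,\vz)},\varphi_n)_A|^2/\mu_n<\infty$.

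\begin{remark}
We do not need the boundary factorization \cite[Theorem 3.2]{BM}, but
it can be read off from \eqref{eq:energy}. For
$f\in H^{1/2}(\partial\Omega)$, solve the Helmholtz equation in $\Omega$
with Dirichlet data $f$, and let $Lf$ be the extension of the solution
given by Lemma \ref{lem.1}(ii). Then $\|Lf\|_1$ is comparable to
$\|f\|_{H^{1/2}(\partial\Omega)}$, and $a(\phi,Lf)$ depends only on the
trace of $\phi$ on $\partial\Omega$. Define $\Lambda$ by
$\langle\phi,\Lambda f\rangle_{\partial\Omega}=-a(\phi,Lf)$. This says
that $-Lf$ is the single layer potential with kernel $\overline G$ and
density $\Lambda f$, so $\Lambda$ is the operator in \cite{BM}. With
$\cT g=u_g|_{\partial\Omega}$ we have $v_g=-L\cT g$, and
\eqref{eq:energy} becomes $\cF=\cT^\star\Lambda\cT$. Since
$-\langle f,\Lambda f\rangle_{\partial\Omega}=a(Lf,Lf)$, we see from
\eqref{eq:signs} that $-\Im(\Lambda)\ge0$ and that $-\Re(\Lambda)$ is
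coercive plus compact. Finally, $\cT$ is compact by the bound on the
terms of \eqref{eq:ug}. It is injective by Assumption \ref{as.2} and
the argument just given for $\cF_\#$.
\end{remark}

\section{Connection to migration imaging}
\label{sect:migration}
The migration functions in \cite[Section 4]{BM} evaluate the quadratic
forms of $\cF_\#$ and $-\Im(\cF)$ at one density $\varphi_{\vz}$. It
belongs to $\csP=\operatorname{span}\{\psi_0,\dots,\psi_J\}$ and is
chosen so that the incident wave $K(\cdot,\vz)=u_{\varphi_{\vz}}$
focuses at $\vz$. Theorem \ref{thm.1} shows that the first function is
comparable to $\|K(\cdot,\vz)\|^2_{H^1(\Omega)}$, uniformly in $\vz$.

For the second, let $\mathbb P$ be the orthogonal projector on $\csP$.
Denote by $\csP_0$ the null space of $\mathbb P\cN$ in $\csP$, and by
$\csP_0^\perp$ its orthogonal complement in $\csP$. We prove the
following in Appendix \ref{ap:D}.

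\begin{theorem}
\label{thm.mig}
For every $\vz\in D$, with the convention $\inf\emptyset=\infty$,
\[
\inf\big\{(-\Im(\cF)g,g)_A:\ g\in\csP_0^\perp,\
\big(\overline{G(\cdot,\vz)},g\big)_A=1\big\}>0 .
\]
\end{theorem}

This contains \cite[Theorem 4.1]{BM}, which is stated for
$\vz\in\Omega$. Since the conclusion holds at all search points, the
positivity of this infimum does not by itself locate the obstacles.

\section{Summary}
\label{sect:summary}
We proved the $\cF_\#$ characterization of sound soft obstacles in a
terminating waveguide, under the assumptions of Borcea and Meng, from
the variational formulation of the forward problem. The energy identity
shows that $\|\cF_\#^{1/2}g\|_A$ is comparable to the norm of the
incident wave in the obstacles. The range test asks whether this norm
controls the value of the wave at the search point, and it does so
exactly when the point lies in an obstacle. As in \cite{BM}, the theorem
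concerns the full data, including the evanescent modes.

\appendix

\section{Proof of Lemma \ref{lem.1}}
\label{ap:A}
Let $V$ be $H^1(D)$ or $V_0$. By \eqref{eq:signs} and Rellich's theorem,
$a$ is a compact perturbation of a coercive form on $V$. By the Fredholm
alternative, $p\mapsto a(\cdot,p)$ is an isomorphism of $V$ onto its
antidual as soon as it is injective.

Suppose then that $p\in V$ and $a(\cdot,p)=0$ on $V$. If $V=V_0$, then
$p=0$ by \eqref{eq:weak} and Assumption \ref{as.1}. If $V=H^1(D)$, then
$p$, extended by \eqref{eq:in}, solves the Helmholtz equation in all of
$W$. Moreover, $(g,p)_A=a(u_g,p)=0$ for all $g$, so $p=0$ by (U). This
proves (i).

For (ii), take any extension $\widetilde u\in H^1(D)$ of $u$ with
$\|\widetilde u\|_1\le C\|u\|_{H^1(\Omega)}$. The required function is
$v=\widetilde u+p$, where $p\in V_0$ is the unique solution of
$a(\cdot,p)=-a(\cdot,\widetilde u)$ on $V_0$. \hfill$\Box$

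\section{Proof of Theorem \ref{thm.1}}
\label{ap:B}
By \eqref{eq:vg}, it suffices to compare $(g,\cF_\#g)_A$ with
$\|v_g\|_1^2$. Write $R=\Re(\cF)$, so that
$(g,Rg)_A=-\Re\,a(v_g,v_g)$. Both bounds use the following consequence
of \eqref{eq:signs} and Rellich's theorem:
\begin{equation}
\|v_{g_n}\|_1=1\ \text{ and }\ v_{g_n}\rightharpoonup0\text{ in }H^1(D)
\quad\Longrightarrow\quad\limsup_{n\to\infty}\,(g_n,Rg_n)_A\le-1 .
\label{eq:key}
\end{equation}

\subsection{The lower bound}
If the bound fails, there are $g_n$ with $\|v_{g_n}\|_1=1$ and
$(g_n,\cF_\#g_n)_A\to0$. Any bounded operator $B\ge0$ satisfies
$\|Bg\|_A^2\le\|B\|\,(g,Bg)_A$. Apply this to the two nonnegative
summands $|R|$ and $-\Im(\cF)$ of $\cF_\#$. Since
$\|Rg\|_A=\|\,|R|g\|_A$, we obtain
\[
v_{g_n}|_A=\cF g_n=Rg_n+i\,\Im(\cF)g_n\to0\quad\text{in }L^2(A).
\]
Pass to a subsequence with $v_{g_n}\rightharpoonup v$ in $H^1(D)$. The
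limit satisfies \eqref{eq:weak}, solves the Helmholtz equation in
$\Omega$, and vanishes on $A$. By (U), it vanishes outside
$\overline\Omega$. Its trace on $\partial\Omega$ is then zero, so it
vanishes in $\Omega$ too, by Assumption \ref{as.2}. Thus \eqref{eq:key}
applies. This is a contradiction, because
$|(g_n,Rg_n)_A|\le(g_n,\cF_\#g_n)_A\to0$.

\subsection{The upper bound}
Let $E$ be the span of the eigenfunctions of the compact operator $R$
with positive eigenvalues. For nonzero $g\in E$ we have $(g,Rg)_A>0$, so
$g\mapsto v_g$ is injective on $E$. If $E$ were infinite dimensional, we
could choose $g_n\in E$ with $v_{g_n}$ orthonormal in $H^1(D)$, contrary
to \eqref{eq:key}. Hence the positive eigenvalues are finite in number,
and are bounded below by some $\delta>0$. It follows that
$|t|\le-t+2t^2/\delta$ on the spectrum of $R$. With \eqref{eq:energy},
this gives
\[
(g,\cF_\#g)_A\le\Re\,a(v_g,v_g)+\Im\,a(v_g,v_g)+\frac2\delta\,\|Rg\|_A^2 .
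\]
The first two terms are at most $C\|v_g\|_1^2$. So is the third,
because for all $f\in L^2(A)$,
\[
2\,|(f,Rg)_A|\le|a(v_f,v_g)|+|a(v_g,v_f)|\le C\|f\|_A\|v_g\|_1 .
\]
This completes the proof. \hfill$\Box$

\section{Proof of Lemma \ref{lem.2}}
\label{ap:C}
For $\vz\in\Omega$, inequality \eqref{eq:point} is the interior estimate
for the Helmholtz equation in a ball around $\vz$ contained in $\Omega$.

Conversely, assume \eqref{eq:point}. Then
$u_g|_\Omega\mapsto\overline{u_g(\vz)}$ extends to a bounded antilinear
functional $\ell$ on $H^1(\Omega)$. By Lemma \ref{lem.1}(i), there is
$p\in H^1(D)$ with $a(\phi,p)=\ell(\phi|_\Omega)$ for all
$\phi\in H^1(D)$. It is an incoming exterior wave by \eqref{eq:weak},
and by \eqref{eq:source} and \eqref{eq:ug},
\[
(g,p)_A=a(u_g,p)=\overline{u_g(\vz)}=\big(g,\overline{G(\cdot,\vz)}\big)_A
\qquad\forall\,g\in L^2(A).
\]
The incoming fields $p$ and $\overline{G(\cdot,\vz)}$ thus agree on $A$.
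By (U), they agree in the connected set
$W\setminus(\overline\Omega\cup\{\vz\})$.

Suppose that $\vz\notin\Omega$. Since $\partial\Omega$ is Lipschitz,
$D\setminus\overline\Omega$ contains a truncated open cone with vertex
$\vz$, even when $\vz\in\partial\Omega$. Near $\vz$, the function
$G(\cdot,\vz)$ differs from the free space fundamental solution by a
smooth function, so $|\nabla_{\vx}G(\vx,\vz)|\ge c\,|\vx-\vz|^{1-d}$
there. This is not square integrable over the cone, which contradicts
$p\in H^1(D)$. \hfill$\Box$

\section{Proof of Theorem \ref{thm.mig}}
\label{ap:D}
By \eqref{eq:signs}, \eqref{eq:F} and \eqref{eq:energy},
\[
(-\Im(\cF)g,g)_A=\sum_{j\le J}\beta_j\,|(\cF g)_j|^2 .
\]
If this vanishes for some $g\in\csP$, then the expansion \eqref{eq:in}
of $v_g$ has only evanescent terms, so $v_g$ is also outgoing. Assumption
\ref{as.1} gives $\cN g=\cF g$. Hence $\mathbb P\cN g=0$, that is,
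$g\in\csP_0$. The form is therefore positive definite on the finite
dimensional space $\csP_0^\perp$, and is at least $c\|g\|_A^2$ there.
The theorem follows, because the constraint implies
$\|G(\cdot,\vz)\|_A\|g\|_A\ge1$. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{AG} A. Albicker and R. Griesmaier, \emph{Monotonicity in
inverse obstacle scattering on unbounded domains}, Inverse Problems, 36
(2020), 085014.

\bibitem{AGL} T. Arens, D. Gintides and A. Lechleiter, \emph{Direct and
inverse medium scattering in a three-dimensional homogeneous planar
waveguide}, SIAM J. Appl. Math., 71 (2011), pp.~753--772.

\bibitem{AGZ} T. Arens, R. Griesmaier and R. Zhang,
\emph{Monotonicity-based shape reconstruction for an inverse scattering
problem in a waveguide}, Inverse Problems, 39 (2023), 075009.

\bibitem{BM} L. Borcea and S. Meng, \emph{Factorization method versus
migration imaging in a waveguide}, arXiv:1903.08146, 2019.

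\bibitem{BL08} L. Bourgeois and E. Lun\'eville, \emph{The linear
sampling method in a waveguide: a modal formulation}, Inverse Problems,
24 (2008), 015018.

\bibitem{BL12} L. Bourgeois and E. Lun\'eville, \emph{On the use of
sampling methods to identify cracks in acoustic waveguides}, Inverse
Problems, 28 (2012), 105011.

\bibitem{B} M. Br\"uhl, \emph{Explicit characterization of inclusions in
electrical impedance tomography}, SIAM J. Math. Anal., 32 (2001),
pp.~1327--1341.

\bibitem{CCH} F. Cakoni, D. Colton and H. Haddar, \emph{Inverse
Scattering Theory and Transmission Eigenvalues}, SIAM, Philadelphia,
2016.

\bibitem{CK} D. Colton and A. Kirsch, \emph{A simple method for solving
inverse scattering problems in the resonance region}, Inverse Problems,
12 (1996), pp.~383--393.

\bibitem{D} R. G. Douglas, \emph{On majorization, factorization, and
range inclusion of operators on Hilbert space}, Proc. Amer. Math. Soc.,
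17 (1966), pp.~413--415.

\bibitem{F} T. Furuya, \emph{The factorization and monotonicity method
for the defect in an open periodic waveguide}, arXiv:1907.10670, 2019.

\bibitem{G} B. Gebauer, \emph{The factorization method for real elliptic
problems}, Z. Anal. Anwend., 25 (2006), pp.~81--102.

\bibitem{HYZZ} G. Hu, J. Yang, B. Zhang and H. Zhang, \emph{Near-field
imaging of scattering obstacles with the factorization method}, Inverse
Problems, 30 (2014), 095005.

\bibitem{K98} A. Kirsch, \emph{Characterization of the shape of a
scattering obstacle using the spectral data of the far field operator},
Inverse Problems, 14 (1998), pp.~1489--1512.

\bibitem{K02} A. Kirsch, \emph{The MUSIC algorithm and the factorization
method in inverse scattering theory for inhomogeneous media}, Inverse
Problems, 18 (2002), pp.~1025--1040.

\bibitem{KG} A. Kirsch and N. Grinberg, \emph{The Factorization Method
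for Inverse Problems}, Oxford University Press, Oxford, 2008.

\bibitem{L} A. Lechleiter, \emph{The factorization method is independent
of transmission eigenvalues}, Inverse Probl. Imaging, 3 (2009),
pp.~123--138.

\bibitem{M} W. McLean, \emph{Strongly Elliptic Systems and Boundary
Integral Equations}, Cambridge University Press, Cambridge, 2000.

\bibitem{PL} G. Pelekanos and K. H. Leem, \emph{Source conditions and
sharp transition asymptotics for the factorization method with far-field
data}, arXiv:2611.26778, 2026.

\bibitem{ZGWS} T. Zhu, Z. Ge, B. Wu and D. Sheen, \emph{Factorization
and monotonicity methods for reconstructing an impenetrable obstacle in
inverse biharmonic scattering}, arXiv:2605.02802, 2026.

\end{thebibliography}

\end{document}
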